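\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hOm}{\widehat\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Central extensions of simple Lie algebras in characteristic $p>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second cohomology with trivial coefficients, i.e., the dual of
the Schur multiplier, of every finite-dimensional simple Lie algebra over an
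algebraically closed field of characteristic $p>3$. The main step is to
describe, by explicit cocycles, the central extensions of the special and
Hamiltonian algebras attached to arbitrary, not necessarily homogeneous,
differential forms.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to complete the list of Schur multipliers of simple
Lie algebras in the characteristics where these algebras are classified. Except
in the last section, the ground field $F$ is algebraically closed of
characteristic $p>3$. Simple Lie algebras are assumed to be finite-dimensional,
and congruences are taken modulo $p$.

By the theorem of Block, Wilson, Strade and Premet (see \cite{ps-survey},
\cite{ps}), a simple Lie algebra $L$ is classical, of Cartan type, or a Melikyan
algebra. Just as for finite simple groups, one needs to know the central
extensions of the members of this list, that is, the spaces $\Ho^2(L,F)$, in
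order to pass from simple objects to perfect ones.

For classical algebras the answer is due to van der Kallen \cite{vdk}, and for
Zassenhaus algebras to Block \cite{block}. The \emph{graded} algebras of Cartan
type were treated by Dzhumadil'daev \cite{dzhu}, Farnsteiner \cite{f1},
\cite{f2}, and Chiu \cite{chiu}. However, most special and Hamiltonian algebras
are nontrivial filtered deformations of the graded ones, and the Hamiltonian
ones depend on continuous parameters. The computations known to us for these
algebras concern Hamiltonian algebras in two variables; see \cite{block}, and
the paper \cite{cm} by Caranti and Mattarei. If $L$ has a nonzero invariant
form, then $\Ho^2(L,F)$ consists of the skew outer derivations, and can be
approached through the description of derivations in \cite{skr-forms} and
\cite[\S 7.1]{strade}. In general, there is no such form.

We compute $\Ho^2(L,F)$ for all special and Hamiltonian algebras at once,
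without reducing the defining differential form $\omega$ to a normal shape. The
cocycles come from three sources: the cohomology of a twisted de Rham complex,
$p$th powers of inner derivations, and a vector field rescaling $\omega$. The
answer is sensitive to the deformation. For example, a Hamiltonian algebra in
$2r$ variables defined by a form of the first type always has nontrivial central
extensions, while for a form of the second type this happens exactly when $p$
divides $(r+1)(r+2)$. The complete list is given in Theorem~\ref{th-main}.

Two of our tools are standard: the embedding of $\Ho^2(L,F)$ into
$\Ho^1(L,L^*)$, as in \cite{dzhu}, \cite{f2}, \cite{chiu}, and Shapiro's lemma,
whose use in modular theory is developed in \cite{fs}. The de Rham cocycles are
the counterparts of those of Lichnerowicz \cite{lich} and Roger \cite{roger} on
smooth manifolds (see also \cite{jv}). To handle all deformations together, we
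embed $L^*$ into a module of formal differential forms. The first cohomology of
this module turns out to be independent of the deformation, and the part of it
relevant to $L^*$ is singled out by operators commuting with $L$.

In \S\ref{sec-prelim} we introduce the algebras and quote the known results. The
coadjoint module is identified in \S\ref{sec-dual}. The cohomology with
coefficients in formal forms is computed in \S\ref{sec-formal}, and the central
extensions of special and Hamiltonian algebras are derived from it in
\S\ref{sec-sh}. In \S\ref{sec-main} we add the Melikyan algebras and assemble
the main theorem. Other ground fields are discussed in \S\ref{sec-fields}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Divided powers and differential forms}

Fix a tuple $n=(n_1,\dots,n_m)$ of positive integers, and put $|n|=\sum n_i$,
$\delta_i=p^{n_i}-1$, $\delta=(\delta_1,\dots,\delta_m)$. The standard basis of
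$\mathbb Z^m$ is denoted by $\eps_1,\dots,\eps_m$.

Let $\hO$ be the algebra of formal divided power series in $x_1,\dots,x_m$, with
multiplication $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$ and derivations
$\partial_i x^{(a)}=x^{(a-\eps_i)}$. The monomials with $0\le a_i\le\delta_i$
span a subalgebra $\cO$, and $W=W(m;n)=\bigoplus_i\cO\partial_i$ is the Witt
algebra. The complexes of differential forms with coefficients in $\cO$ and
$\hO$ are denoted by $\Omega$ and $\hOm$. The constant term of a form or vector
field $\eta$ is $\eta(0)$. We write $\iota_X\eta$ for the contraction, and
$X\eta$ for the Lie derivative, so that
$$
X\eta=d\iota_X\eta+\iota_Xd\eta,\qquad
\iota_{[X,Y]}\eta=X\iota_Y\eta-\iota_YX\eta .
$$

\subsection{Twisted de Rham complexes}

Fix $u=\sum_i\gamma_ix_i^{(p^{n_i})}$, where $\gamma_i\in F$. For
$t\in\mathbb Z$ put
$$
\Omega_t=\exp(tu)\,\Omega,\qquad
\exp(tu)=\prod_{i=1}^m\sum_{s\ge0}(t\gamma_i)^sx_i^{(sp^{n_i})} .
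$$
This is a subcomplex of $\hOm$, stable under $W$, and
$\Omega_t\wedge\Omega_{t'}\subseteq\Omega_{t+t'}$. Its closed and exact
$j$-forms are denoted by $Z^j_t$ and $B^j_t$, and $\cO_t=\Omega^0_t$. By
\cite[Propositions 1.9 and 1.17]{skr-shapes},
\begin{equation}\label{eq-derham}
\dim Z^j_t/B^j_t=\begin{cases}\binom mj&\text{if } tu=0,\\
0&\text{if } tu\ne0.\end{cases}
\end{equation}

Let $\Lambda_i=\partial_i^{p^{n_i}}$ act on $\hOm$ coefficientwise. It is a
derivation which kills $\cO$, so it commutes with the action of $W$. Each form
is uniquely a series $\sum_s x_1^{(s_1p^{n_1})}\cdots x_m^{(s_mp^{n_m})}\eta_s$
with $\eta_s\in\Omega$, and $\Lambda_i$ lowers $s_i$ by one. Hence
\begin{equation}\label{eq-eigen}
\Omega_t=\{\eta\in\hOm\mid\Lambda_i\eta=t\gamma_i\eta\text{ for all } i\}.
\end{equation}

For $\alpha\in\Omega^m_0$, let $\int\alpha$ be the coefficient of
$x^{(\delta)}dx_1\wedge\dots\wedge dx_m$. The integral vanishes on $B^m_0$; in
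particular, $\int X\alpha=0$ for $X\in W$. The pairing $\int\alpha\wedge\beta$
between $\Omega^j_t$ and $\Omega^{m-j}_{-t}$ is nondegenerate, and the adjoint
of $d$ is $\pm d$. Therefore
\begin{equation}\label{eq-perp}
(Z^j_t)^\perp=B^{m-j}_{-t}.
\end{equation}

\subsection{Special and Hamiltonian algebras}\label{ss-sh}

Let $m\ge3$, and let $\omega\in\Omega^m_1$ have constant term
$dx_1\wedge\dots\wedge dx_m$. The \emph{special algebra} is
$$
S(m;n;\omega)=\{X\in W\mid\iota_X\omega\in B^{m-1}_1\}.
$$

Now let $m=2r$, and put $i'=i+r$, $(i+r)'=i$ for $1\le i\le r$. Let
$\omega=\sum_{i<j}\omega_{ij}dx_i\wedge dx_j\in Z^2_1$ have constant term
$\sum_{i\le r}dx_{i'}\wedge dx_i$. Its divided power $\omega^{(s)}$ is the sum
of all products of $s$ distinct summands $\omega_{ij}dx_i\wedge dx_j$. These
forms are closed. The form $\nu=\omega^{(r)}\in\Omega^m_r$ has a nonzero
constant term, and
$$
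\iota_X\nu=\iota_X\omega\wedge\omega^{(r-1)},\qquad
\omega\wedge\omega^{(r-1)}=r\nu .
$$
Thus $X\omega=\lambda\omega$, $\lambda\in F$, implies $X\nu=r\lambda\nu$. For
$f\in\cO_1$ define $X_f\in W$ by $\iota_{X_f}\omega=df$. The \emph{Hamiltonian
algebra} is
$$
H(2r;n;\omega)=\{X_f\mid f\in\cO_1'\},\quad\text{where}\quad
\cO_t'=\{f\in\cO_t\mid f\nu\in B^m_{t+r}\}.
$$

These are the simple algebras usually denoted by $S(m;n;\omega)^{(1)}$ and
$H(2r;n;\omega)^{(2)}$; see \cite[Chapter 6]{strade} and \cite{skr-forms}. In
both cases we say that $\omega$ is \emph{of the first type} if $u=0$, and
\emph{of the second type} otherwise. A form in $\Omega_t$ is called \emph{exact}
if it is exact in $\Omega_t$.

\subsection{Filtrations}\label{ss-filtr}

Give $x^{(a)}\partial_i$ the degree $|a|-1$. Let $L$ be special or Hamiltonian,
let $L_{(d)}$ consist of the elements of $L$ without terms of degree $<d$, and
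let $G=\bigoplus G_d\subseteq W$ be the associated graded algebra. Then
$$
G'\subseteq G\subseteq\{X\in W\mid X(\omega(0))=0\},
$$
where $G'$ is the graded special or Hamiltonian algebra defined by $u=0$ and the
constant form $\omega(0)$. To see the first inclusion, take the leading terms of
the fields $X$ with $\iota_X\omega=d(\exp(u)\beta)$, where $\beta$ is a monomial
form in the special case, and $\beta=x^{(a)}+\lambda x^{(\delta)}$ with a
suitable $\lambda\in F$ in the Hamiltonian case.

The algebra $G'$ is an ideal of $G$, and $G_0=G'_0$ is $\mathfrak{sl}_m$ or
$\mathfrak{sp}_m$. \emph{Weights} are taken with respect to the diagonal torus
of $G_0$. All weight vectors of nonzero weight in $G$ lie in $G'$.

We fix elements $X_1,\dots,X_m\in L$ with $X_i(0)=\partial_i$.

\subsection{Second cohomology and derivations}\label{ss-h2}

A $1$-cocycle $c:L\to L^*$ is called \emph{alternating} if $c(X)(X)=0$ for all
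$X$. Alternating $1$-cocycles are the same as $2$-cocycles with values in $F$,
and the coboundaries of the two kinds coincide. Thus $\Ho^2(L,F)$ is the
subspace of alternating classes in $\Ho^1(L,L^*)$. If $L$ has a nondegenerate
invariant symmetric form, this is the space of skew derivations modulo inner
ones.

\subsection{The classification, and the known cases}

The classification theorem \cite{ps} is used together with the description of
filtered algebras of Cartan type by differential forms, due to Kac, Wilson and
Skryabin. The latter shows, in particular, that filtered Witt and contact
algebras are isomorphic to graded ones. See \cite[\S3]{ps-survey},
\cite[Chapter 6]{strade} and \cite{skr-shapes}.

\begin{theorem}\label{th-class}
A simple Lie algebra is isomorphic to a classical algebra, a Witt algebra
$W(m;n)$, a graded contact algebra $K(2r+1;n)^{(1)}$, one of the algebras of
\S\ref{ss-sh}, or, if $p=5$, a Melikyan algebra $M(n_1,n_2)$.
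\end{theorem}

\begin{theorem}[\cite{vdk}, \cite{block}, \cite{dzhu}, \cite{f1}, \cite{f2},
\cite{chiu}]\label{th-known}\hfill
\begin{enumerate}[\upshape(i)]
\item For a classical algebra $L$, the space $\Ho^2(L,F)$ is $1$-dimensional if
$L\simeq\mathfrak{psl}_\ell$ with $p\mid\ell$, and is zero otherwise.
\item For $L=W(m;n)$, it is $1$-dimensional if $m=1$, and is zero otherwise.
\item For $L=K(m;n)^{(1)}$, it has dimension $m+1$ if $m+3\equiv0$, dimension
$|n|-m$ if $m+5\equiv0$, and is zero otherwise.
\end{enumerate}
\end{theorem}

These two theorems are needed only in \S\ref{sec-main}.

\section{The coadjoint module of special and Hamiltonian algebras}
\label{sec-dual}

In \S\S\ref{sec-dual}--\ref{sec-sh}, $L$ is one of the algebras of
\S\ref{ss-sh}. Define integers $q,k$ and an $L$-submodule $N\subseteq B^q_k$ by
\begin{alignat*}{4}
q&=2,\quad&k&=-1,\quad&N&=B^2_k\quad&&\text{if $L$ is special},\\
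q&=1,\quad&k&=-r-1,\quad&N&=d\cO_k'\quad&&\text{if $L$ is Hamiltonian}.
\end{alignat*}

\begin{proposition}\label{prop-dual}
$L^*\simeq N$ as $L$-modules. The pairing between $L$ and $N$ is given in the
special and Hamiltonian cases, respectively, by
\begin{alignat*}{2}
\langle X,\eta\rangle&=\int\beta\wedge\eta,\qquad&&
\text{where }\iota_X\omega=d\beta,\ \beta\in\Omega^{m-2}_1,\\
\langle X_f,dg\rangle&=\int fg\nu,&&\text{where } f\in\cO_1',\ g\in\cO_k'.
\end{alignat*}
\end{proposition}

\begin{proof}
In the special case $L\simeq\Omega^{m-2}_1/Z^{m-2}_1$, and we apply
(\ref{eq-perp}).

In the Hamiltonian case, the pairing $\int fg\nu$ between $\cO_1$ and $\cO_k$ is
nondegenerate. By (\ref{eq-perp}), $\cO_1'$ is the annihilator of $Z^0_k$, and
$\cO_k'$ is the annihilator of $Z^0_1$. So the kernels of the restricted pairing
between $\cO_1'$ and $\cO_k'$ are $\cO_1'\cap Z^0_1$ and $\cO_k'\cap Z^0_k$. The
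quotients by these kernels are $L$ and $N$.

Both pairings are invariant, since $L$ preserves $\omega$, $\nu$ and the
integral.
\end{proof}

If $L$ is Hamiltonian, or special with $m=3$, then $\omega$ is a $(q+1)$-form,
and $X\mapsto\iota_X\omega$ is an isomorphism of $L$-modules $W\to\Omega^q_1$.
If, in addition, $(k-1)u=0$, we say that we are in the \emph{self-dual case}.
Explicitly, this means that either $L$ is special, $m=3$ and $u=0$; or $L$ is
Hamiltonian and $(r+2)u=0$.

In the self-dual case $\Omega_k=\Omega_1$ and $N=\{\iota_X\omega\mid X\in L\}$,
so that
\begin{equation}\label{eq-form}
(X,Y)=\langle X,\iota_Y\omega\rangle
\end{equation}
is a nondegenerate invariant form on $L$. It is symmetric: this is clear for
Hamiltonian algebras, and follows by integration by parts for special ones.

\section{First cohomology with coefficients in formal differential forms}
\label{sec-formal}

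\begin{proposition}\label{prop-formal}\hfill
\begin{enumerate}[\upshape(i)]
\item $(\hOm^q)^L=0$.
\item If $L$ is special and $m>3$, then $(\hOm^{q+1})^L=0$ and
$\Ho^1(L,\hOm^q)=0$.
\item In the other cases $(\hOm^{q+1})^L=F\omega$, and $\Ho^1(L,\hOm^q)$ has
dimension $|n|-m$. A basis is given by the cocycles
$Y\mapsto\iota_{D(Y)}\omega$, where $D$ runs through the derivations
\begin{equation}\label{eq-powers}
(\ad X_i)^{p^s},\qquad1\le i\le m,\quad1\le s<n_i .
\end{equation}
\end{enumerate}
\end{proposition}

Let $V^j$ be the space of $j$-forms with constant coefficients. It is a module
over $G_0=L_{(0)}/L_{(1)}$, and $\eta\mapsto\eta(0)$ is a homomorphism of
$L_{(0)}$-modules $\hOm^j\to V^j$. Put
$$
V=V^q,\qquad G_+=\bigoplus_{d>0}G_d,\qquad C=[G_+,G_+].
$$
The proof rests on an estimate of the space $\Hom_{G_0}(G_+/C,V)$, which we
obtain first.

Let $\varphi:G_+\to V$ be a $G_0$-homomorphism vanishing on $C$. Let $\mu$ be
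the weight of $dx_1$ in the Hamiltonian case, and of $dx_1\wedge dx_2$ in the
special case, and let $\psi(Y)$ be the coefficient of this form in $\varphi(Y)$.
Since $V$ is irreducible, $\varphi$ is determined by $\psi$. The functional
$\psi$ vanishes on weight vectors of weight other than $\mu$. As $\mu\ne0$, we
only have to consider elements of $G'$.

In the Hamiltonian case we identify $G'$ with the span of the monomials
$x^{(a)}\in\cO$, $a\ne\delta$, taken modulo constants, with the bracket
$$
\{f,g\}=\sum_{i=1}^r(\partial_if\,\partial_{i'}g-\partial_{i'}f\,\partial_ig).
$$
The monomial $x^{(a)}$ has degree $|a|-2$. It has weight $\mu$ if and only if
\begin{equation}\label{eq-weight}
a_1-a_{1'}\equiv1,\qquad a_i\equiv a_{i'}\quad\text{for } 2\le i\le r.
\end{equation}

\begin{lemma}\label{lem-monom}
Let $L$ be Hamiltonian. A monomial $x^{(a)}$ of weight $\mu$ with $|a|\ge4$ lies
in $[G'_+,G'_+]$, unless $a=\eps_1+p^s\eps_i$ for some $i$ and $1\le s<n_i$.
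\end{lemma}

\begin{proof}
Suppose $x^{(a)}\notin[G'_+,G'_+]$. If $a_i\not\equiv0,1$ and
$a_{i'}<\delta_{i'}$ for some $1\le i\le m$, then
\begin{equation}\label{eq-cubic}
\{x_i^{(3)},x^{(a-2\eps_i+\eps_{i'})}\}=\pm\binom{a_i}2x^{(a)}
\end{equation}
gives a contradiction. So $a_i\not\equiv0,1$ forces $a_{i'}=\delta_{i'}$, and
then, for the same reason, $a_i=\delta_i$. By (\ref{eq-weight}) it follows that
$a_1\equiv1$ and $a_{1'}\equiv0$.

If $a_i\equiv a_{i'}\not\equiv0$ for some $2\le i\le r$, then
$$
\{x_1x_ix_{i'},x^{(a-\eps_i-\eps_{i'}+\eps_{1'})}\}=a_ia_{i'}x^{(a)},
$$
again a contradiction. Hence $a=\eps_1+pb$ with $b\ne0$.

Suppose that $pb$ is not of the form $p^s\eps_i$. By Lucas' theorem, $x^{(pb)}$
is then a nonzero multiple of $vw$, where $v=x^{(pb')}$, $w=x^{(pb'')}$ and
$b',b''\ne0$. Since $x_i\partial_iv=x_i\partial_iw=0$ for all $i$, we have
$$
\{x_1^{(2)}v,x_{1'}w\}=x_1vw+
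\sum_{i\ne1,1'}\pm\,x_1^{(2)}x_{1'}\,\partial_iv\,\partial_{i'}w .
$$
In each nonzero term of the last sum, the exponents of $x_1$ and $x_{1'}$ are
congruent to $2$ and $1$. These terms lie in $[G'_+,G'_+]$ by (\ref{eq-cubic}).
Then so does $x^{(a)}$, contrary to the assumption.
\end{proof}

\begin{lemma}\label{lem-ham}
If $L$ is Hamiltonian, then $\dim\Hom_{G_0}(G_+/C,V)\le|n|-m$.
\end{lemma}

\begin{proof}
As $3\mu$ is not a weight of $V$, we have $\varphi(x_1^{(3)})=0$. The cubic
monomials of weight $\mu$ are $x_1^{(2)}x_{1'}$ and $x_1x_ix_{i'}$,
$2\le i\le r$. They lie in the $G_0$-submodule generated by $x_1^{(3)}$, because
$$
\{x_{1'}^{(2)},x_1^{(3)}\}=-x_1^{(2)}x_{1'},\qquad
\{x_{1'}x_{i'},\{x_{1'}x_i,x_1^{(3)}\}\}=x_1x_ix_{i'}+x_1^{(2)}x_{1'} .
$$
So $\psi$ is determined by its values on the $|n|-m$ exceptional monomials of
Lemma~\ref{lem-monom}.
\end{proof}

\begin{lemma}\label{lem-spec}
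If $L$ is special, then $\Hom_{G_0}(G_+/C,V)$ is zero for $m>3$, and has
dimension at most $|n|-3$ for $m=3$.
\end{lemma}

\begin{proof}
Weights are now integer vectors taken modulo $p$ and modulo $(1,\dots,1)$, and
$\mu=\eps_1+\eps_2$. The algebra $G'$ is spanned by the fields
$D_{ij}(x^{(a)})$, where $i\ne j$ and
$$
D_{ij}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j .
$$
Such a field has degree $|a|-2$ and weight $a-\eps_i-\eps_j$.

A weight of $G_d$, $d\le1$, is represented by a vector $b$ with entries between
$-1$ and $2$ and with sum $d$. The entries of $\mu-b$ lie between $-2$ and $2$.
If they are congruent to each other, then they are equal, and $m$ divides $2-d$.
Consequently,
\begin{equation}\label{eq-low}
\begin{gathered}
\text{the weight $\mu$ occurs in $G_{-1}\oplus G_0\oplus G_1$ only for $m=3$,}\\
\text{and then its weight space is $F\partial_3$.}
\end{gathered}
\end{equation}

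Let $Y=D_{ij}(x^{(a)})\in G_+$ be nonzero of weight $\mu$. By (\ref{eq-low}),
its degree is at least $2$. For some $t$ we have
\begin{equation}\label{eq-t}
a-\eps_i-\eps_j\equiv(t+1,t+1,t,\dots,t).
\end{equation}
We make three observations.

(a) \emph{If $\{i,j\}=\{1,2\}$ and $a_1\not\equiv0,-1$, then $\psi(Y)=0$.}
Indeed, $a_2\equiv a_1$, so $a_2<\delta_2$, and
$$
[x_1\partial_2,D_{ij}(x^{(a-\eps_1+\eps_2)})]=a_1Y .
$$
The forms in the image of $x_1\partial_2$ on $V$ do not involve
$dx_1\wedge dx_2$.

(b) \emph{Let $a_l>0$ for some $l\notin\{i,j\}$ with $(m,l)\ne(3,3)$. Then
$Y\in C$, unless $m=3$ and $Y$ is a multiple of $x_l^{(p^s)}\partial_3$,
$1\le s<n_l$.} The assumption on $(m,l)$ allows us to choose indices
$\alpha\le2<\beta$ different from $l$. Put
$h=x_\alpha\partial_\alpha-x_\beta\partial_\beta$. Let $p^s$ be the largest
power of $p$ dividing $a_l$, and $Y'=D_{ij}(x^{(a-p^s\eps_l)})$. Then
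$[h,Y']=Y'$, and $Y'$ kills $x_l^{(p^s)}$. Hence
$$
[x_l^{(p^s)}h,Y']=x_l^{(p^s)}Y'=\binom{a_l}{p^s}Y .
$$
The binomial coefficient is nonzero, and
$x_l^{(p^s)}h=D_{\alpha\beta}(x_l^{(p^s)}x_\alpha x_\beta)\in G_+$. So $Y\in C$
if $Y'$ has positive degree. Otherwise $s\ge1$, the weight of $Y'$ is $\mu$, and
(\ref{eq-low}) applies.

(c) \emph{If $l\notin\{i,j\}$ and $a_l<\delta_l$, then
$Y=-D_{jl}(\partial_ig)-D_{li}(\partial_jg)$, where $g=x^{(a+\eps_l)}$.} This is
immediate from the definition. Both summands have weight $\mu$.

Let $m>3$. By (b), we may assume that $a_l=0$ for all $l\notin\{i,j\}$. Then
(\ref{eq-t}) leaves two possibilities. In the first, $\{i,j\}=\{1,2\}$ and
$a_1\equiv2$, so (a) applies. In the second, $m=4$, $\{i,j\}=\{3,4\}$ and
$a_3\equiv a_4\equiv0$. Apply (c) with $l=1$. If $\partial_ig\ne0$, then the
exponent of $x_i$ in it is congruent to $-1$, hence positive, and
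$D_{j1}(\partial_ig)\in C$ by (b). The same holds for the other summand. Thus
$\psi=0$.

Let $m=3$, and first let $\{i,j\}=\{1,2\}$. If $a_3\equiv-1$, then $a_1\equiv1$
and (a) applies. If not, (c) expresses $Y$ through fields with index pairs
$\{1,3\}$ and $\{2,3\}$.

Consider the pair $\{1,3\}$; the other one is symmetric. If $a_2>0$, we use (b).
If $a_2=0$, then $a_1\equiv1$ and $a_3\equiv0$. In this case $Y$ lies in the
graded Hamiltonian algebra in the variables $x_1,x_3$, which is a graded
subalgebra of $G'$. By Lemma~\ref{lem-monom} with $r=1$, either $Y\in C$, or $Y$
is a multiple of $x_1^{(p^s)}\partial_3$ or of $D_{13}(x_1x_3^{(p^s)})$, with
$s\ge1$. Finally,
$$
D_{13}(x_1x_3^{(p^s)})-D_{23}(x_2x_3^{(p^s)})=D_{12}(x_1x_2x_3^{(p^s-1)})
$$
is killed by $\psi$ according to (a). So $\psi$ is determined by its values on
the $|n|-3$ fields $x_1^{(p^s)}\partial_3$, $x_2^{(p^s)}\partial_3$,
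$D_{13}(x_1x_3^{(p^s)})$ with $s\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-formal}]
Sending $\eta$ to the map $z\mapsto(z\eta)(0)$ gives a homomorphism of
$L$-modules
$$
\hOm^j\to\Hom_{U(L_{(0)})}(U(L),V^j).
$$
It is bijective. Indeed, the products $X^a=X_1^{a_1}\cdots X_m^{a_m}$ form a
basis of $U(L)$ over $U(L_{(0)})$. For $v\in V^j$ and $|b|\ge|a|$, the constant
term of $X^a(x^{(b)}v)$ is $v$ if $b=a$, and zero otherwise. So the coefficients
of $\eta$ are recovered, degree by degree, from arbitrarily prescribed values
$(X^a\eta)(0)$. By Shapiro's lemma, taking constant terms induces isomorphisms
\begin{equation}\label{eq-shapiro}
\Ho^i(L,\hOm^j)\simeq\Ho^i(L_{(0)},V^j).
\end{equation}

For $i=0$ this yields the assertions about invariants: $V^{G_0}=0$, while
$(V^{q+1})^{G_0}$ is zero in case (ii) and is spanned by $\omega(0)$ in case
(iii).

For $i=1$ we use the exact sequence
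$$
0\to\Ho^1(G_0,V)\to\Ho^1(L_{(0)},V)\to
\Hom_{L_{(0)}}\big(L_{(1)}/[L_{(1)},L_{(1)}],V\big).
$$
The modules $G_0$ and $V$ have no common weights. For $\mathfrak{sp}_m$ this is
clear since $p>3$, and for $\mathfrak{sl}_m$ it follows from (\ref{eq-low}) by
permuting the variables. The torus acts trivially on cohomology, so
$\Ho^1(G_0,V)=0$.

Filter the last term of the sequence by the subspaces of maps vanishing on
$L_{(d+1)}$. Such a map induces a $G_0$-homomorphism $G_d\to V$ vanishing on
$C\cap G_d$, and the induced map is zero only if the original one vanishes on
$L_{(d)}$. Therefore
$$
\dim\Ho^1(L,\hOm^q)\le\dim\Hom_{G_0}(G_+/C,V).
$$
Lemmas \ref{lem-ham} and \ref{lem-spec} now give (ii), and the upper bound in
(iii).

It remains to prove that the classes in (iii) are independent. Let
$D=\sum\lambda_{is}(\ad X_i)^{p^s}$ be a nontrivial combination of the
derivations (\ref{eq-powers}), and choose $\lambda_{is}\ne0$ with $s$ maximal.
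Take $Y\in L_{(1)}$ with leading term $x_i^{(p^s)}\partial_l$, where $l=i'$ in
the Hamiltonian case, and $l\ne i$ in the special case. Then
$D(Y)(0)=\lambda_{is}\partial_l\ne0$. Coboundaries $L_{(0)}\to V$ vanish on
$L_{(1)}$, so the class defined by $D$ has a nonzero image under
(\ref{eq-shapiro}).
\end{proof}

\section{Second cohomology of special and Hamiltonian algebras}\label{sec-sh}

\begin{proposition}\label{prop-h2}
A basis of $\Ho^2(L,F)$ is formed by the classes of the following cocycles:
\begin{enumerate}[\upshape(i)]
\item
$X\wedge Y\mapsto\int\eta(X,Y)\,\omega$ if $L$ is special, and
$X_f\wedge X_g\mapsto\int g\,\eta(X_f)\,\nu$ if $L$ is Hamiltonian, where $\eta$
runs through a basis of $Z^q_k$ modulo $N$;
\item
in the self-dual case only: $X\wedge Y\mapsto(D(X),Y)$, where $D$ runs through
the derivations (\ref{eq-powers});
\item
only if $L$ is Hamiltonian, $p\mid r+2$, and $\omega$ is exact:
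$X\wedge Y\mapsto([E,X],Y)$, where $E\in W$ is a fixed field with
$E\omega=\omega$.
\end{enumerate}
\end{proposition}

By Propositions \ref{prop-dual} and \ref{prop-formal}(i), there is an exact
sequence
\begin{equation}\label{eq-seq}
0\to(\hOm^q/N)^L\to\Ho^1(L,L^*)\overset{\pi}{\to}\Ho^1(L,\hOm^q),
\end{equation}
where a form $\eta$ is sent to the cocycle $X\mapsto X\eta$. The next two lemmas
describe the image and the kernel of $\pi$.

\begin{lemma}\label{lem-image}
The map $\pi$ is surjective in the self-dual case, and is zero otherwise.
\end{lemma}

\begin{proof}
If $L$ is special and $m>3$, the target of $\pi$ is zero. In the other cases,
consider the action of the $L$-endomorphisms $\Lambda_i$ of $\hOm^q$ on
$\Ho^1(L,\hOm^q)$. The basic cocycles of Proposition~\ref{prop-formal}(iii) take
values in $\Omega^q_1$. By (\ref{eq-eigen}), $\Lambda_i$ acts on the whole
cohomology space as the scalar $\gamma_i$. On the other hand,
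$N\subseteq\Omega^q_k$, so $\Lambda_i$ acts on the image of $\pi$ as
$k\gamma_i$. Thus $\pi\ne0$ implies $(k-1)u=0$.

In the self-dual case the basic cocycles take values in $N$, so $\pi$ is
surjective.
\end{proof}

\begin{lemma}\label{lem-kernel}
$(\hOm^q/N)^L=Z^q_k/N$, unless we are in the self-dual case and $\omega$ is
exact. In the latter situation there is $E\in W$ with $E\omega=\omega$, this
field normalizes $L$, and
$$
(\hOm^q/N)^L=(Z^q_k\oplus F\iota_E\omega)/N .
$$
\end{lemma}

\begin{proof}
Let $\eta\in\hOm^q$ satisfy $X\eta\in N$ for all $X\in L$. Since $N$ is killed
by $\Lambda_i-k\gamma_i$ and by $d$, the forms $(\Lambda_i-k\gamma_i)\eta$ and
$d\eta$ are $L$-invariant. By Proposition~\ref{prop-formal}(i) and
(\ref{eq-eigen}), $\eta\in\Omega^q_k$. By parts (ii) and (iii) of the same
proposition, either $d\eta=0$, or $d\eta$ is a nonzero multiple of $\omega$. The
second possibility implies $\omega\in\Omega_k\cap\Omega_1$. Hence $(k-1)u=0$, we
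are in the self-dual case, and $\omega$ is exact.

Conversely, let $\eta\in Z^q_k$. Then $X\eta=d\iota_X\eta$, which lies in $N$ if
$L$ is special. If $L$ is Hamiltonian, contracting $\eta\wedge\nu=0$ with $X_f$
gives
\begin{equation}\label{eq-contract}
\eta(X_f)\,\nu=\eta\wedge\iota_{X_f}\nu=\eta\wedge d(f\omega^{(r-1)}).
\end{equation}
This form is exact, so $\eta(X_f)\in\cO_k'$ and $X_f\eta\in N$.

Finally, suppose that we are in the self-dual case and $\omega$ is exact. Write
a primitive of $\omega$ as $\iota_E\omega$, $E\in W$. Then $E\omega=\omega$. If
$\iota_X\omega=d\beta$, then
\begin{equation}\label{eq-euler}
\iota_{[E,X]}\omega=d(E\beta-\beta).
\end{equation}
In the Hamiltonian case, with $\beta=f\in\cO_1'$, the form
$(Ef-f)\nu=E(f\nu)-(r+1)f\nu$ is exact. So in both cases $E$ normalizes $L$, and
$X\iota_E\omega=\iota_{[X,E]}\omega\in N$ for $X\in L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-h2}]
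By (\ref{eq-seq}) and the two lemmas, a basis of $\Ho^1(L,L^*)$ consists of the
cocycles $X\mapsto X\eta$ with $\eta$ as in (i), together with the derivations
(\ref{eq-powers}) in the self-dual case, and with $\ad E$ if, moreover, $\omega$
is exact. Here derivations are regarded as maps $L\to L^*$ via (\ref{eq-form}).
According to \S\ref{ss-h2}, we have to find which combinations of these are
alternating.

Let $\eta\in Z^q_k$. In the special case, with $\iota_Y\omega=d\beta$, we have
$$
\langle Y,X\eta\rangle=\int\beta\wedge d\iota_X\eta
=\pm\int\iota_Y\omega\wedge\iota_X\eta=\pm\int\eta(X,Y)\,\omega ,
$$
where the signs depend only on $m$. This is alternating. In the Hamiltonian case
$\langle X_g,X_f\eta\rangle=\int g\,\eta(X_f)\,\nu$. For $g=f$, by
(\ref{eq-contract}), this equals
$$
\frac12\int\eta\wedge d(f^2\omega^{(r-1)})=0 .
$$

The derivations (\ref{eq-powers}) are odd powers of skew operators, so they are
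skew.

As for $\ad E$, formula (\ref{eq-euler}) and the invariance of the integral give
$$
([E,X_f],X_g)+(X_f,[E,X_g])=\int\big(E(fg)-2fg\big)\nu=-(r+2)(X_f,X_g)
$$
in the Hamiltonian case. In the special case, with $\iota_X\omega=d\beta$ and
$\iota_Y\omega=d\beta'$, they give
$$
([E,X],Y)+(X,[E,Y])=\int E(\beta\wedge d\beta')-2\int\beta\wedge d\beta'
=-2(X,Y).
$$
Thus all the basic cocycles other than $\ad E$ are alternating, and $\ad E$ is
alternating exactly when $L$ is Hamiltonian and $p\mid r+2$. The last condition
itself implies that we are in the self-dual case.
\end{proof}

\begin{remark}
The proof also determines $\Ho^1(L,L^*)$. It coincides with $\Ho^2(L,F)$ except
when $\omega$ is an exact form of the first type and $L$ is either special with
$m=3$, or Hamiltonian with $p\nmid r+2$. In these cases its dimension is larger
by one.
\end{remark}

\section{Second cohomology of simple Lie algebras}\label{sec-main}

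\begin{theorem}\label{th-main}
Let $L$ be a simple Lie algebra over an algebraically closed field $F$ of
characteristic $p>3$. If $L$ is isomorphic to an algebra in the following table,
then $\Ho^2(L,F)$ has the indicated dimension. Otherwise $\Ho^2(L,F)=0$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
L&\text{conditions}&\dim\Ho^2(L,F)\\ \hline
\mathfrak{psl}_\ell&p\mid\ell&1\\
W(1;n)&&1\\
S(3;n;\omega)&\text{first type}&|n|\\
S(m;n;\omega)&\text{first type},\ m>3&\binom m2\\
H(2r;n;\omega)&\text{first type}&|n|+e_1+e_2\\
H(2r;n;\omega)&\text{second type},\ p\mid r+1&2r\\
H(2r;n;\omega)&\text{second type},\ p\mid r+2&|n|-2r+1\\
K(2r+1;n)^{(1)}&p\mid r+2&2r+2\\
K(2r+1;n)^{(1)}&p\mid r+3&|n|-2r-1\\
M(n_1,n_2)&p=5&n_1+n_2-2
\end{array}
$$
Here $e_1=1$ if $\omega^{(r)}$ is exact, $e_2=1$ if $\omega$ is exact and
$p\mid r+2$, and each of these numbers is zero otherwise.
\end{theorem}

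\begin{proof}
By Theorems \ref{th-class} and \ref{th-known}, we have to consider special,
Hamiltonian and Melikyan algebras. For the first two series we count the
cocycles of Proposition~\ref{prop-h2} with the help of (\ref{eq-derham}).

Let $L$ be special. The space $Z^2_{-1}/B^2_{-1}$ has dimension $\binom m2$ for
the first type, and is zero for the second. The self-dual case is that of the
first type with $m=3$, and it contributes $|n|-3$ further cocycles.

Let $L$ be Hamiltonian. Then
$$
\dim Z^1_k/N=\dim Z^1_k/B^1_k+\dim\cO_k/(\cO_k'+Z^0_k),
\qquad\cO_k/\cO_k'\simeq\Omega^m_{-1}/B^m_{-1}.
$$
For the first type, the first summand is $2r$. The subspace $\cO_k'$ has
codimension one, and it contains $Z^0_k=F$ exactly when $\nu$ is exact, so the
second summand is $e_1$. Parts (ii) and (iii) of Proposition~\ref{prop-h2} add
$|n|-2r$ and $e_2$ cocycles.

For the second type, $\cO_k'=\cO_k$, and the first summand is $2r$ if
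$p\mid r+1$ and zero otherwise. The self-dual case is $p\mid r+2$. Since
$\Omega_1$ is acyclic, $\omega$ is exact, and in this case parts (ii) and (iii)
give $|n|-2r+1$ cocycles.

Now let $M=M(n_1,n_2)$. We recall its structure from \cite[\S4.3]{strade}. As a
vector space, $M=\cO\oplus W\oplus\widetilde W$, where $m=2$, and $\widetilde W$
is a copy of $W$ on which the subalgebra $W$ acts by
$$
[X,\widetilde Y]=\widetilde{[X,Y]}+2\dv(X)\widetilde Y .
$$
There is a grading $M=M_{-3}\oplus\dots\oplus M_s$ in which
$M_0\simeq\mathfrak{gl}_2$ is spanned by the $x_i\partial_j$, the component
$M_{-3}$ by the $\partial_i$, and $M_s$ by the
$x^{(\delta)}\widetilde\partial_i$. Further, $\Der M$ is the $p$-envelope of
$\ad M$, and $\dim\Der M/\ad M=n_1+n_2-2$; see \cite{kuz} and
\cite[\S7.1]{strade}.

We include the argument for the existence of an invariant form. An element
$X\in M_0$ multiplies $x^{(\delta)}$ by $-\dv X$. So the $M_0$-module $M_s$ is
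$M_{-3}$ twisted by the character $\dv$. Since $M_{-3}$ is $2$-dimensional with
trace $-\dv$, this twist is isomorphic to $M_{-3}^*$. Thus $M$ and $M^*$ are
irreducible graded $M$-modules with isomorphic top components. Each of them is
the quotient of $U(M)\otimes_{U(M_{\ge0})}M_s$ by its unique maximal graded
submodule, and $M\simeq M^*$. The resulting invariant form is symmetric, as $M$
is perfect.

The operators which are skew with respect to this form constitute a restricted
Lie algebra containing $\ad M$. Hence all derivations of $M$ are skew, and
$\Ho^2(M,F)\simeq\Der M/\ad M$.
\end{proof}

\begin{remark}
For constant forms $\omega$ we recover the known results on graded special and
Hamiltonian algebras. For $r=1$ and a nonexact form of the first type, the
dimension is $n_1+n_2$; this is the case studied in \cite{cm}.
\end{remark}

\section{On other ground fields}\label{sec-fields}

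Cohomology commutes with extension of scalars. So if $L$ is central simple over
an arbitrary field $F_0$ of characteristic $p>3$, then
$h=\dim_{F_0}\Ho^2(L,F_0)$ is read off from Theorem~\ref{th-main} applied to
$L\otimes_{F_0}\overline{F_0}$.

This also gives the Schur multipliers of finite nonabelian simple Lie rings of
characteristic $p>3$. Such a ring $L$ is central simple over its centroid $F_0$,
a finite field. A perfect central extension of $L$ is again annihilated by $p$,
since $p[x,y]=[px,y]=0$. The algebra
$L\otimes_{\mathbb F_p}\overline{\mathbb F}_p$ is a direct sum of
$[F_0:\mathbb F_p]$ Galois conjugate simple algebras, and the second homology of
a direct sum of perfect algebras is the direct sum of their second homologies.
Consequently, the Schur multiplier of $L$ is an elementary abelian group of
order $|F_0|^h$.

The assumption $p>3$ enters both through the classification and through the
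weight arguments of \S\ref{sec-formal}. We make no claims about characteristics
$2$ and $3$.

\begin{thebibliography}{99}

\bibitem{block} R.E. Block, \emph{On the extensions of Lie algebras},
Canad. J. Math. \textbf{20} (1968), 1439--1450.

\bibitem{cm} A. Caranti and S. Mattarei, \emph{Gradings of non-graded
Hamiltonian Lie algebras}, J. Aust. Math. Soc. \textbf{79} (2005), 399--440.

\bibitem{chiu} S. Chiu, \emph{Central extensions and $H^1(L,L^*)$ of the graded
Lie algebras of Cartan type}, J. Algebra \textbf{149} (1992), 46--67.

\bibitem{dzhu} A.S. Dzhumadil'daev, \emph{Central extensions and invariant forms
of Cartan type Lie algebras of positive characteristic}, Funct. Anal. Appl.
\textbf{18} (1984), 331--332.

\bibitem{f1} R. Farnsteiner, \emph{Central extensions and invariant forms of
graded Lie algebras}, Algebras Groups Geom. \textbf{3} (1986), 431--455.

\bibitem{f2} R. Farnsteiner, \emph{Dual space derivations and $H^2(L,F)$ of
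modular Lie algebras}, Canad. J. Math. \textbf{39} (1987), 1078--1106.

\bibitem{fs} R. Farnsteiner and H. Strade, \emph{Shapiro's lemma and its
consequences in the cohomology theory of modular Lie algebras}, Math. Z.
\textbf{206} (1991), 153--168.

\bibitem{jv} B. Janssens and C. Vizman, \emph{Universal central extension of the
Lie algebra of Hamiltonian vector fields}, arXiv:1506.00692.

\bibitem{vdk} W.L.J. van der Kallen, \emph{Infinitesimally Central Extensions of
Chevalley Groups}, Lecture Notes in Math. \textbf{356}, Springer, 1973.

\bibitem{kuz} M.I. Kuznetsov, \emph{The Melikyan algebras as Lie algebras of the
type $G_2$}, Comm. Algebra \textbf{19} (1991), 1281--1312.

\bibitem{lich} A. Lichnerowicz, \emph{Alg\`ebre de Lie des automorphismes
infinit\'esimaux d'une structure unimodulaire}, Ann. Inst. Fourier \textbf{24}
(1974), 219--266.

\bibitem{ps-survey} A. Premet and H. Strade, \emph{Classification of finite
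dimensional simple Lie algebras in prime characteristics}, Contemp. Math.
\textbf{413} (2006), 185--214; arXiv:math/0601380.

\bibitem{ps} A. Premet and H. Strade, \emph{Simple Lie algebras of small
characteristic VI. Completion of the classification}, J. Algebra \textbf{320}
(2008), 3559--3604; arXiv:0711.2899.

\bibitem{roger} C. Roger, \emph{Extensions centrales d'alg\`ebres et de groupes
de Lie de dimension infinie, alg\`ebre de Virasoro et g\'en\'eralisations},
Rep. Math. Phys. \textbf{35} (1995), 225--266.

\bibitem{skr-forms} S.M. Skryabin, \emph{Modular Lie algebras of Cartan type
over algebraically non-closed fields. I, II}, Comm. Algebra \textbf{19} (1991),
1629--1741; \textbf{23} (1995), 1403--1453.

\bibitem{skr-shapes} S.M. Skryabin, \emph{The normal shapes of the symplectic
and contact forms over algebras of divided powers}, arXiv:1906.11496.

\bibitem{strade} H. Strade, \emph{Simple Lie Algebras over Fields of Positive
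Characteristic. I. Structure Theory}, de Gruyter, 2004.

\end{thebibliography}

\end{document}
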